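# Rogue waves of every order under incident momentum modulation in two-component Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The collision of two Gaussian wave packets with opposite incident momenta in a two-component Bose-Einstein condensate (BEC) is studied analytically. Earlier simulations found second-order rogue waves (RWs) in a limited range of interspecies interaction and incident momentum. It is proved here that the same family of initial states generates RWs of every order, for every interspecies interaction and to any prescribed accuracy, provided that the packet width is large and avoids a countable set. For well-separated packets, the incident momentum alone selects the order. The mechanism is that the solitons contained in a Gaussian have rationally independent frequencies, so that every configuration of their phases is eventually approached. Explicit two-sided bounds on the largest recurring central density are also obtained. These events occur late in the evolution, and their waiting time is not estimated.

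## I. Introduction

Bose-Einstein condensates (BECs) are well suited to the study of rogue waves (RWs), because both the interactions and the initial state can be adjusted. The standard models of RWs are the rational solutions of the focusing nonlinear Schrödinger equation (NLSE). The fundamental solution of order $N$ reaches $(2N+1)^2$ times the background density [1,2]. The first-order RW has been observed in a two-component BEC [3], and it appears universally at the gradient catastrophe of a wide packet [4].

Higher orders are harder to obtain from simple initial states. Tan, Bai and Li found numerically that two offset Gaussians can produce a second-order RW [5]. Zhang, Li, Bai, Zhang and Wang extended this to weaker interspecies attraction by giving the packets opposite incident momenta [6]. Their numerical result is limited to second order, and they found no such RW when the interspecies attraction was too weak or too strong. Semicircular profiles give high-order RWs in one- and two-component simulations [7,8]. Rigorous results for semicircular soliton ensembles [9] and for random extremal multisolitons [10] concern limiting profiles of Painlevé type.

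The work closest to our method treats RWs as synchronized solitons. Solitons in phase add their amplitudes [11]. Gelash, Agafontsev, Randoux and Suret modeled the plane wave by a bound state of solitons, and used it to design multisolitons that approximate rational RWs and other breathers [12,13]. Zhang *et al.* recently computed the soliton content of Gaussian packets and proposed building high-order RWs by matching soliton phases [14]. In these constructions the eigenvalues and phases are prescribed. Does an ordinary Gaussian reach the required phases by itself?

In this paper we prove that it does, and deduce that the collision scheme of Ref. [6] generates RWs of every order for every interspecies interaction. To our knowledge, the emergence of an RW of a prescribed order $N\ge2$ from Gaussian data has not been proved before, even for one component.

Section II introduces the model and the RW solutions. Section III states and proves the results. Section IV discusses the mechanism and its limitations, and Sec. V concludes. The Appendix bounds the radiation emitted by a Gaussian.

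## II. Formulation

We use the dimensionless Gross-Pitaevskii equations of Ref. [6] on the whole line,

$$i\partial_t\psi_j=\left[-\tfrac12\partial_z^2+g_{11}|\psi_j|^2+g_{12}|\psi_{3-j}|^2\right]\psi_j,\qquad j=1,2,\tag{1}$$

with $g_{11}<0$. The initial conditions are

$$\psi_{1,2}(z,0)=C\exp\left(-\frac{(z\mp\delta)^2}{2\sigma^2}\right)e^{\mp ikz},\qquad C^2=\frac1{2\sqrt\pi\,\sigma}.\tag{2}$$

Here $\sigma$ is the width, $\delta$ the offset and $k$ the incident momentum. The total density is $n=|\psi_1|^2+|\psi_2|^2$, and initially $n\le n_0:=2C^2$. Conservation of mass and energy makes the solutions global in $H^1$.

Define comoving envelopes $u_1,u_2$ by

$$\psi_{1,2}(z,t)=e^{\mp ikz-ik^2t/2}\,u_{1,2}\big(z\mp(\delta-kt),t\big).\tag{3}$$

Both start from $Ce^{-z^2/2\sigma^2}$, and they satisfy

$$i\partial_tu_{1,2}=\left[-\tfrac12\partial_z^2+g_{11}|u_{1,2}|^2+g_{12}\big|u_{2,1}(z\pm2(\delta-kt),t)\big|^2\right]u_{1,2}.\tag{4}$$

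We shall compare them with a single packet of attraction strength $\gamma>0$. Put

$$\alpha=\sqrt\gamma\,C,\qquad s=\alpha\sigma=\left(\frac{\gamma\sigma}{2\sqrt\pi}\right)^{1/2}.$$

That packet is $u(z,t)=Cq(\alpha z,\alpha^2t)$, where

$$iq_\tau+\tfrac12q_{xx}+|q|^2q=0,\qquad q(x,0)=G(x/s),\qquad G(y)=e^{-y^2/2}.\tag{5}$$

Let $Q_N(x,\tau)$ be the fundamental RW of order $N$ of this NLSE, with unit background amplitude and $Q_N(0,0)=2N+1$. We need its Riemann-Hilbert representation. Write

$$\mathsf X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \mathsf Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \theta=\lambda x+\lambda^2\tau,\quad h(\eta)=\frac12\ln\frac{\lambda-i\eta}{\lambda+i\eta},$$

where $0\le\eta\le1$, $|\lambda|>1$, and $h$ vanishes at $\lambda=\infty$. Given a function $F(\lambda)$, we seek a matrix $P$ that is analytic inside and outside the circle $|\lambda|=2$, is continuous up to it from both sides, and satisfies

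$$P_{\rm out}=P_{\rm in}V_F,\qquad V_F=e^{-i\theta\mathsf Z}e^{F\mathsf X}e^{i\theta\mathsf Z},\qquad P(\infty)=I.\tag{6}$$

The associated field is $2i\lim_{\lambda\to\infty}\lambda P_{12}$. For

$$F_N=\left(N+\tfrac12\right)h(1),\tag{7}$$

this field is $Q_N$. The corresponding solution $P^N$ has determinant one and is bounded for bounded $(x,\tau)$ [2,15].

To obtain this form from the matrix $\mathbf M^{(N)}$ of Riemann-Hilbert Problem 1 in Ref. [2], take $e^{i\tau\mathsf Z/2}\mathbf M^{(N)}e^{i[\theta-\sqrt{\lambda^2+1}\,(x+\lambda\tau)]\mathsf Z}$ and conjugate by $\mathsf Z$ when $N$ is odd. The matrix $\mathbf E$ of that problem equals $e^{h(1)\mathsf X/2}$.

## III. Results

We first specify what counts as an RW. Fix a window size $L$ and a tolerance $\varepsilon$. The collision *generates an RW of order $N$ at time $T>L/\alpha^2$* if

$$\left|C^{-1}u_j(x/\alpha,\,T+\tau/\alpha^2)-Q_N(x,\tau)\right|<\varepsilon\tag{8}$$

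for $j=1,2$ and $|x|,|\tau|\le L$, and if

$$\left|n_0^{-1}n(x/\alpha,\,T+\tau/\alpha^2)-|Q_N(x,\tau)|^2\right|<\varepsilon\tag{9}$$

for $|x|\le L$ and $\tau=0$. We call the event *complete* if Eq. (9) holds for all $|\tau|\le L$. The total density then follows the growth and decay of the RW as well.

This is stricter than the criterion of Ref. [6], which asks for a high peak and four troughs. Indeed [1],

$$Q_2(x,0)=\frac{\zeta^3-9\zeta^2-45\zeta+45}{\zeta^3+3\zeta^2+27\zeta+9},\qquad \zeta=4x^2,$$

changes sign in $0<\zeta<1$ and in $12<\zeta<13$. For $L\ge2$ and small $\varepsilon$, Eq. (9) therefore forces four troughs around a peak close to $25n_0$.

### A. RWs of every order under modulation of $k$

Below, $\mathcal E\subset(0,\infty)$ is the countable set constructed in Lemma 2. It does not depend on any parameter.

**Theorem 1.** *For every integer $M\ge1$ and all $L,\varepsilon>0$ there is $s_0$ such that the following holds whenever $s>s_0$, $s\notin\mathcal E$ and $1\le N\le M$.*

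*(i) Arbitrary offsets. Let $\gamma=-g_{11}$. There is an unbounded set of times $\mathcal T_N$, independent of $g_{12}$, $\delta$ and $k$, with this property. For each $T\in\mathcal T_N$ and $\Gamma>0$ there is $c>0$ such that an RW of order $N$ is generated at time $T$ whenever*

$$k\ge0,\qquad \delta=kT,\qquad |g_{12}|\le\min\{\Gamma,\;c(1+k)\}.\tag{10}$$

*The event is complete if also $k\le k_0$, where $k_0>0$ does not depend on $T$.*

*(ii) Overlapping packets. Let $\gamma=-g_{11}-g_{12}>0$. There are arbitrarily large times $T$, each with a constant $c>0$, such that a complete RW of order $N$ is generated at time $T$ whenever $|\delta|+|k|<c$.*

For packets of admissible width, this has three consequences.

- Fix any real $g_{12}$ and choose $T_N\in\mathcal T_N$ for $N=1,\dots,M$. For every sufficiently large offset, the momentum $k=\delta/T_N$ generates order $N$. Thus $k$ selects the order while all other parameters stay fixed.
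- Fix any offset $\delta\ge0$. By taking $T$ large, one obtains complete RWs of all orders up to $M$ for all sufficiently weak $g_{12}$, including $g_{12}=0$.
- For every attractive $g_{12}$, however weak or strong, complete RWs of all orders up to $M$ occur on an open set of $(\delta,k)$.

The second result applies already at the moderate widths used in Ref. [6].

**Theorem 2.** *Let $\gamma=-g_{11}-g_{12}>0$, $s\ge6$ and $s\notin\mathcal E$. For $\delta=k=0$,*

$$\left(\frac{\sqrt\pi}{2}s-\frac13\right)^2<\limsup_{t\to\infty}\frac{n(0,t)}{n_0}\le\frac{\pi s^2}{4}.\tag{11}$$

*For all sufficiently small $\delta$ and $k$, the ratio $n(0,t)/n_0$ also exceeds the left side at some time.*

Take $g_{11}=-6$ and a nonexceptional width equal or sufficiently close to $10\sqrt2$, as in Ref. [6]. For $g_{12}=-3.5$ we have $s\approx6.156$, and the peak exceeds $26.2$ times the initial maximum density. For $g_{12}=-4.5$ we have $s\approx6.472$, and the factor exceeds $29.1$. The factors reported in Ref. [6] at these couplings are $22.5$ and $24.2$. This comparison concerns the height of the peak only.

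### B. Solitons contained in a Gaussian packet

With $y=x/s$ and $\kappa=-is\lambda$, the Zakharov-Shabat problem for Eq. (5) is

$$v_1'=\kappa v_1+sGv_2,\qquad v_2'=-sGv_1-\kappa v_2.\tag{12}$$

Let $v$ be the solution with $(e^{-\kappa y}v_1,e^{\kappa y}v_2)\to(1,0)$ as $y\to-\infty$. This pair solves a linear system with coefficients $\pm sGe^{\mp2\kappa y}$, which are integrable for *every* complex $\kappa$. Its Volterra series shows that $v$ is entire in $(\kappa,s)$. It also shows that $v_2$ and its parameter derivatives are $O(Ge^{K|y|})$ as $y\to-\infty$. Hence the boundary terms at $-\infty$ in Eqs. (14) and (16) vanish. Throughout, $K$ denotes a constant that may change from line to line.

Since $G$ is even, $(v_2(-y),v_1(-y))$ is the Jost solution at $+\infty$. The scattering coefficient, whose zeros in the upper half-plane are the soliton eigenvalues, is therefore the Wronskian

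$$a(\lambda)=v_1(0)^2-v_2(0)^2.\tag{13}$$

Put $s_j=(2j-1)\sqrt{\pi/8}$ for $j\ge1$. Part (a) of the next lemma and the identity (14) are due to Klaus and Shaw [16], and part (b) is a coarse form of the Bohr-Sommerfeld rule. We give the proofs because Lemma 2 uses their ingredients.

**Lemma 1.** *Let $s_J<s<s_{J+1}$.*

*(a) In $\operatorname{Im}\lambda\ge0$, the function $a$ has exactly $J$ zeros. They are simple and have the form $i\eta_j$, with $1\ge\eta_1>\dots>\eta_J>0$.*

*(b) Set $\eta_0=1$ and $\eta_{J+1}=0$. The largest gap $d(s)=\max_{0\le j\le J}(\eta_j-\eta_{j+1})$ is $O(s^{-1/2}\ln s)$ as $s\to\infty$.*

*Proof.* (a) Let $w=v_1\bar v_2$. Equation (12) gives

$$(|v_2|^2)'=-2\operatorname{Re}\kappa\,|v_2|^2-2sG\operatorname{Re}w,\qquad(\operatorname{Im}w)'=2\operatorname{Im}\kappa\operatorname{Re}w.$$

Divide the first identity by $G$ and integrate by parts. For $\operatorname{Re}\kappa\ge0$,

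$$-2s\int_{-\infty}^0\operatorname{Re}w\,dy=|v_2(0)|^2+\int_{-\infty}^0(2\operatorname{Re}\kappa-y)\frac{|v_2|^2}{G}\,dy>0.\tag{14}$$

If $a=0$, then $w(0)$ is real by Eq. (13). Integrating the second identity and using Eq. (14) gives $\operatorname{Im}\kappa=0$.

For real $\kappa$ write $v=r(\cos\phi,-\sin\phi)$, with $r>0$ and $\phi(-\infty)=0$. Put $\Phi(\kappa,s)=\phi(0)$. Then

$$\phi'=sG-\kappa\sin2\phi,\qquad a=r(0)^2\cos2\Phi.\tag{15}$$

For $\partial=\partial_s$ or $\partial_\kappa$ we have $r^2\partial\phi=v_2\partial v_1-v_1\partial v_2$. Differentiating this in $y$ and using Eq. (12) gives

$$r^2\partial_s\phi=\int_{-\infty}^yGr^2,\qquad r^2\partial_\kappa\phi=2\int_{-\infty}^yv_1v_2.\tag{16}$$

Thus $\partial_s\phi>0$. Since $\phi=0$ at $s=0$, we get $\phi>0$ for $s>0$. By Eq. (14), $\partial_\kappa\Phi<0$ for $\kappa\ge0$.

By Eq. (15), $\Phi(0,s)=s\sqrt{\pi/2}$. For $\kappa>s$ we have $\Phi<\pi/4$, because $\phi'<0$ at $\phi=\pi/4$. So $\Phi=(2j-1)\pi/4$ has a root $\kappa_j(s)\in(0,s]$ exactly when $s>s_j$, and this root is unique and simple. Set $\eta_j=\kappa_j/s$.

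(b) Let $\kappa=s\eta$ with $1/s\le\eta<1$. Define $Y$ by $G(Y)=\eta$, so that $0<Y\le\sqrt{2\ln s}$. As above, $0<\phi\le\pi/4$ for $y\le-Y$.

For a constant $A\ge\eta$, a solution of $\phi'=s(A-\eta\sin2\phi)$ advances over a length $l$ by $sl\sqrt{A^2-\eta^2}$, with an error of at most $\pi$. Divide $[-Y,0]$ into $p$ equal parts, and compare on each with the extreme values of $G$. The upper and lower Riemann sums of $\sqrt{G^2-\eta^2}$ differ by at most $Y/p$, so

$$|\Phi(s\eta,s)-sW(\eta)|\le(p+1)\pi+\frac{sY}{p},\qquad W(\eta)=\int_0^Y\sqrt{G^2-\eta^2}\,dy.$$

For $p=\lceil\sqrt s\rceil$ the error is $O(\sqrt{s\ln s})$. Using $Y^2-y^2\le2Y(Y-y)$, we also have

$$-W'(\eta)=\int_0^Y\frac{dy}{\sqrt{e^{Y^2-y^2}-1}}\ge\frac{\arctan\sqrt{e^{2Y^2}-1}}{Y}\ge\frac1{1+Y}.$$

Across a subinterval of $[1/s,1)$ containing no $\eta_j$, the angle $\Phi$ changes by at most $\pi/2$. The length of such an interval is therefore $O(s^{-1/2}\ln s)$. ∎

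The soliton $i\eta_j$ has frequency $2\eta_j^2$. The main step is to exclude resonances among these frequencies.

**Lemma 2.** *There is a countable set $\mathcal E$, containing every $s_j$, such that $\eta_1^2,\dots,\eta_J^2$ are linearly independent over the rationals for all $s>s_1$ outside $\mathcal E$.*

*Proof.* We continue each eigenvalue below its threshold and show that it has a singularity that the preceding eigenvalues do not have.

For every real $\kappa$, the angle $\Phi(\kappa,s)$ increases strictly from zero with $s$. It tends to infinity, since $\Phi\ge\int_{-1}^0(sG-|\kappa|)\,dy$. Hence

$$\Phi\big(\kappa,S_j(\kappa)\big)=(2j-1)\pi/4$$

defines a real-analytic function $S_j$ on all of $\mathbb R$. By the proof of Lemma 1, $S_j(0)=s_j$, and for $\kappa\ge0$ we have $S_j'>0$ and $S_j(\kappa)\ge\kappa$. The inverse of this branch is $\kappa_j(s)$, which is therefore analytic on $(s_j,\infty)$.

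By Eq. (12), the scalar product $v(y;\kappa)\cdot v(y;-\kappa)$ is independent of $y$, and it equals $1$ at $-\infty$. The two vectors are thus never perpendicular, and

$$|\Phi(\kappa,s)-\Phi(-\kappa,s)|<\pi/2.$$

Let $j\ge2$ and $\kappa\ge0$. At $s=S_j(-\kappa)$ this inequality gives $\Phi(\kappa,s)>(2j-3)\pi/4$, that is,

$$S_j(-\kappa)>S_{j-1}(\kappa)\ge\max\{s_{j-1},\kappa\}.\tag{17}$$

So $S_j(\kappa)\to\infty$ as $\kappa\to-\infty$, and $S_j'$ has a largest zero $\kappa_*$, which is negative. Put $s_*=S_j(\kappa_*)$. Equation (17) and the positivity of $S_j'$ on $(\kappa_*,\infty)$ give

$$s_{j-1}<s_*<s_j.$$

The function $\kappa_j$ therefore extends analytically to $(s_*,\infty)$. As $s\downarrow s_*$ we have $\kappa_j\to\kappa_*\ne0$ and $\kappa_j'\to\infty$, so $(\kappa_j^2)'$ is unbounded. In contrast, $\kappa_1,\dots,\kappa_{j-1}$ are analytic at $s_*$, because $s_*>s_{j-1}$.

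It follows that $\sum_{l\le j}m_l\kappa_l(s)^2$, with integers $m_l$ and $m_j\ne0$, cannot vanish identically on $(s_j,\infty)$. For $j=1$ this is obvious. Each such analytic function has countably many zeros. Let $\mathcal E$ consist of the thresholds $s_j$ and all these zeros, for all $j$ and all integer vectors. ∎

### C. Rephasing of the solitons

We recall the standard description of multisolitons [17]. Given nonzero complex numbers $\beta_1,\dots,\beta_J$, there is a unique matrix polynomial

$$\Pi(\lambda;x,\tau)=\lambda^JI+\lambda^{J-1}\Pi_1+\cdots$$

such that $\Pi e^{-i\theta\mathsf Z}$ annihilates $(1,\beta_j)^{\mathsf T}$ at $\lambda=i\eta_j$ and $(-\bar\beta_j,1)^{\mathsf T}$ at $\lambda=-i\eta_j$. The multisoliton is $q^\beta=2i(\Pi_1)_{12}$. It is a smooth function of the $J$ quantities

$$\beta_je^{-2\eta_jx-2i\eta_j^2\tau}.\tag{18}$$

The $\beta_j$ are its norming constants, up to factors that depend only on the eigenvalues, so $q^\beta$ determines $\beta$. Moreover, $\Pi$ is a product of Darboux factors $\lambda+i\eta_j-2i\eta_jE_j$, with rank-one orthogonal projections $E_j$. Since $|(E_j)_{12}|\le1/2$,

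$$|q^\beta|\le\Lambda:=2\sum_{j=1}^J\eta_j.\tag{19}$$

We also use the main theorem of Borghese, Jenkins and McLaughlin [18], in the following special case. Suppose that the initial value $q_0$ has $q_0,q_0',xq_0\in L^2$. Suppose that $a$ has no real zeros, and that its zeros in the upper half-plane are simple and imaginary. Then, uniformly for $|x|\le L+\tau$ as $\tau\to\infty$, the solution differs by $O(\tau^{-1/2})$ from the multisoliton with the same eigenvalues and with norming constants multiplied by

$$\exp\left(\frac i\pi\int_{-\infty}^{-x/2\tau}\frac{\ln|a(\lambda)|^{-2}}{\lambda-i\eta_j}\,d\lambda\right).$$

**Lemma 3.** *Let $s>s_1$, $s\notin\mathcal E$ and $b\in\{\pm1\}^J$. There are times $\tau_m\to\infty$ such that $q(x,\tau_m+\tau)\to q^b(x,\tau)$ uniformly on bounded sets of $(x,\tau)$.*

*Proof.* By Lemma 1, the theorem just quoted applies. For bounded $x$, the multipliers converge to nonzero constants. Hence there is a fixed $\beta$ such that $q-q^\beta\to0$ as $\tau\to\infty$, uniformly for bounded $x$.

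The solution $q$ is even in $x$, so $q^\beta(x,\tau)-q^\beta(-x,\tau)$ tends to zero. By Eq. (18) this difference is quasiperiodic in $\tau$, and so it vanishes identically.

The polynomial $(-1)^J\mathsf Z\,\Pi(-\lambda;-x,\tau)\mathsf Z$ satisfies the kernel conditions with $1/\bar\beta_j$ in place of $\beta_j$. Thus $q^\beta(-x,\tau)=q^{1/\bar\beta}(x,\tau)$. It follows that $|\beta_j|=1$ for every $j$.

By Lemma 2 and Kronecker's theorem, there are $\tau_m\to\infty$ with $\beta_je^{-2i\eta_j^2\tau_m}\to b_j$ for all $j$. Equation (18) completes the proof. ∎

### D. The phases that produce an RW of order $N$

Bilman and Miller placed RWs and multiple-pole solitons in a single family of problems of the form (6) [15]. We put $q^b$ in the same form, and then choose the signs so that its exponent is close to $F_N$.

**Lemma 4.** *Given $N$ and $L$, there is $K$ such that, whenever $d=d(s)$ is small enough, some $b\in\{\pm1\}^J$ satisfies*

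$$\sup_{|x|,|\tau|\le L}|q^b-Q_N|\le Kd.$$

*Proof. Step 1: the exponent of $q^b$.* Checking the kernel conditions at $x=\tau=0$ gives

$$\Pi_0(\lambda):=\Pi(\lambda;0,0)=\prod_j(\lambda-ib_j\eta_j\mathsf X)=\omega\,e^{F\mathsf X},\qquad F=\sum_jb_jh(\eta_j).\tag{20}$$

Here $\omega=\prod_j(\lambda^2+\eta_j^2)^{1/2}\sim\lambda^J$, and the last equality holds for $|\lambda|>1$. Define

$$P_{\rm out}=\Pi/\omega,\qquad P_{\rm in}=\Pi\,e^{-i\theta\mathsf Z}\,\Pi_0^{-1}e^{i\theta\mathsf Z}.$$

The poles of $\Pi_0^{-1}$ at $\pm i\eta_j$ are simple. The columns of each residue lie in the kernel of $\Pi_0$, which $\Pi e^{-i\theta\mathsf Z}$ annihilates. So $P_{\rm in}$ is entire, and $P$ solves problem (6) with exponent $F$ and field $q^b$.

*Step 2: the signs.* Let $\ell_0=0$ and $\ell_j=b_1+\dots+b_j$. Define $\ell(\eta)=\ell_j$ on $(\eta_{j+1},\eta_j)$, and

$$D(\eta)=\int_\eta^1\left(\ell-N-\tfrac12\right)d\eta'.$$

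The value $D(\eta_j)$ depends only on $b_1,\dots,b_{j-1}$, so we may choose the signs successively:

- If $\ell_{j-1}<N$, take $b_j=1$.
- If $\ell_{j-1}>N+1$, take $b_j=-1$.
- Otherwise take $b_j=1$ when $D(\eta_j)<0$, and $b_j=-1$ when $D(\eta_j)\ge0$.

Follow $D$ as $\eta$ decreases from $1$. On the first $N+1$ gaps, $\ell$ takes the values $0,\dots,N$, and $D$ falls by at most $(N+1)^2d/2$. The next step is to $\ell=N+1$, and from then on $N-1\le\ell\le N+2$.

While $D<0$, the level $\ell$ enters $\{N+1,N+2\}$ within two steps and stays there, and at these levels $D$ rises. While $D>0$, the same holds for $\{N-1,N\}$, where $D$ falls. Each later excursion of $D$ from zero therefore has size at most $(\frac32+\frac12)d$. Hence $|D|\le(N+1)^2d/2$ on $[0,1]$.

Since $h(0)=0$, we have $F=\int_0^1\ell h'\,d\eta$. Integration by parts gives

$$F-F_N=D(0)h'(0)+\int_0^1Dh''\,d\eta,\qquad h'(\eta)=\frac{-i\lambda}{\lambda^2+\eta^2}.$$

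On $|\lambda|=2$ we have $|h'(0)|=1/2$ and $|h''|\le4\eta/9$. Therefore

$$\sup_{|\lambda|=2}|F-F_N|\le\tfrac12(N+1)^2d.\tag{21}$$

*Step 3: comparison of the fields.* The matrix $R=P(P^N)^{-1}$ satisfies $R(\infty)=I$ and $R_{\rm out}=R_{\rm in}(I+\Delta)$, where

$$\Delta=P^N_{\rm in}\,(V_{F-F_N}-I)\,(P^N_{\rm in})^{-1}.$$

By Eq. (21), $\|\Delta\|_\infty\le Kd$ for $|x|,|\tau|\le L$. Let $\mathcal P$ be the projection onto nonnegative powers of $\lambda$ in $L^2$ of the circle. Applying it to the jump relation gives $I=R_{\rm in}+\mathcal P(R_{\rm in}\Delta)$. Thus $\|R_{\rm in}\|_{L^2}\le2\|I\|_{L^2}$ once $Kd\le1/2$.

The coefficient of $\lambda^{-1}$ in $R_{\rm out}$ equals that in $R_{\rm in}\Delta$, so it is $O(d)$. Its $(1,2)$ entry is $(q^b-Q_N)/2i$. ∎

Lemmas 1, 3 and 4 together give the single-component result. For all $N$ and $L$, and all sufficiently large $s\notin\mathcal E$,

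$$\liminf_{\tau_*\to\infty}\ \sup_{|x|,|\tau|\le L}\big|q(x,\tau_*+\tau)-Q_N(x,\tau)\big|\le K_{N,L}\,\frac{\ln s}{\sqrt s}.\tag{22}$$

### E. Collision of the two components

*Proof of Theorem 1.* Apply Eq. (22) with window $L+1$ and a tolerance $\varepsilon'$, to be fixed below in terms of $\varepsilon$, $L$ and $M$. For $s>s_0$ outside $\mathcal E$ and each $N\le M$, we obtain an unbounded set $\mathcal T_N$ of times $T$ such that

$$\left|C^{-1}u(x/\alpha,T+\tau/\alpha^2)-Q_N(x,\tau)\right|<\varepsilon',\qquad|x|,|\tau|\le L+1.\tag{23}$$

Fix such a $T$ and put $T'=T+(L+1)/\alpha^2$. On $[0,T']$, the function $u(\cdot,t)$ stays in a bounded subset of the Schwartz class, which the NLSE preserves.

Write $u^{(\xi)}=u(\cdot+\xi,t)$. Substituting $u_1=u_2=u$ into Eq. (4) leaves the residuals $g_{12}\mathcal R_\xi$, with $\xi=\pm2(\delta-kt)$ and

$$\mathcal R_\xi=\begin{cases}|u^{(\xi)}|^2u&\text{in case (i)},\\[2pt] \big(|u^{(\xi)}|^2-|u|^2\big)u&\text{in case (ii)}.\end{cases}$$

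Let $\varrho(\xi)=\sup_{t\le T'}\big(\|\mathcal R_\xi\|_{H^1}+\|\mathcal R_{-\xi}\|_{H^1}\big)$, and let $e(t)=\sum_j\|u_j-u\|_{H^1}$, so that $e(0)=0$.

The space $H^1(\mathbb R)$ is an algebra, on which translations and the free Schrödinger group act isometrically. As long as $e\le1$ and $t\le T'$, Duhamel's formula gives

$$e(t)\le K(1+|g_{12}|)\int_0^te\,dt'+|g_{12}|\int_0^{T'}\varrho\big(2(\delta-kt')\big)\,dt',\tag{24}$$

with $K$ independent of $\delta$ and $k$.

In case (i), $u$, $K$ and $\varrho$ are also independent of $g_{12}$. The function $\varrho$ is bounded and integrable, because $u$ decays rapidly. The last integral in Eq. (24) is then at most $\min\{T'\sup\varrho,\ \|\varrho\|_{L^1}/2k\}$. For $|g_{12}|\le\Gamma$, Gronwall's inequality yields

$$\sup_{t\le T'}e(t)\le K_{T,\Gamma}\,\frac{|g_{12}|}{1+k},$$

provided that the right side is less than one.

In case (ii), $\varrho(\xi)\le K|\xi|$, and the same argument gives

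$$\sup_{t\le T'}e(t)\le K_T\,(|\delta|+|k|).\tag{25}$$

Since $H^1\subset L^\infty$, a small enough $c$ makes Eq. (23) hold for both $u_j$ with tolerance $2\varepsilon'$. This gives Eq. (8) if $2\varepsilon'<\varepsilon$.

By Eq. (3), $n$ is the sum of $|u_1|^2$ and $|u_2|^2$, displaced in $x$ by $\pm\alpha(\delta-kt)$. In case (i) the displacement has size $k|\tau|/\alpha$. It vanishes at $\tau=0$, and it is at most $k_0L/\alpha$ when $k\le k_0$. In case (ii) it is uniformly small for small $c$. Since $Q_N$ is bounded and uniformly continuous on the window, Eq. (9) follows in the stated ranges once $\varepsilon'$, $k_0$ and $c$ are small enough. ∎

*Proof of Theorem 2.* For $\delta=k=0$ we have $\psi_1=\psi_2=u$, so $n(0,t)/n_0=|q(0,\alpha^2t)|^2$. The convergence $q-q^\beta\to0$ and Eq. (19) bound the upper limit by $\Lambda^2$. For $b=(1,\dots,1)$, Eq. (20) gives $q^b(0,0)=\Lambda$. By Lemma 3, the upper limit equals $\Lambda^2$.

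The trace formula for the mass [17] is

$$\int|q|^2dx=4\sum_j\eta_j+\frac1\pi\int_{-\infty}^\infty\ln|a|^{-2}\,d\lambda.$$

The left side equals $\sqrt\pi s$, and $|a|$ is even on the real axis. Hence

$$\Lambda=\frac{\sqrt\pi}{2}s-\frac1\pi\int_0^\infty\ln|a|^{-2}\,d\lambda.\tag{26}$$

The subtracted term is nonnegative because $|a|\le1$. The Appendix shows that it is less than $1/3$ for $s\ge6$. This proves Eq. (11), and the last assertion follows from Eq. (25). ∎

## IV. Discussion

Why can a Gaussian produce every order? A wide packet contains a bound state of many solitons, whose eigenvalues nearly fill the segment from $0$ to $i$. Near the center, the field depends on their signs only through the exponent $F$ in Eq. (20). If the partial sums of the signs average to $N+\frac12$, the field is close to the RW of order $N$. Lemma 2 guarantees that the evolution approaches this configuration.

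The tails of the packet matter here. The proof of Lemma 2 continues the Jost solution to all negative $\kappa$, which uses decay faster than any exponential. For the profile $\operatorname{sech}y$ one has $\kappa_j=s-j+\frac12$ [19]. Then $\kappa_1^2-3\kappa_2^2+3\kappa_3^2-\kappa_4^2=0$ at every width that supports four solitons, and the lemma fails.

The incident momentum has two roles in Theorem 1(i). It fixes the meeting time $\delta/k$, and with it the soliton phases at the collision. It also limits the accumulated interspecies interaction to $O(|g_{12}|/(1+k))$. Each packet thus brings its own RW of order $N$ to the collision, and the two cores coincide. In Theorem 1(ii), the interspecies interaction acts at full strength throughout and sets the scale of the RW through $\gamma$.

These results do not contradict the phase diagram of Ref. [6]. That diagram describes the first encounter of two first-order RWs, whereas our events occur at late times. Theorem 1 shows that its boundaries are not obstructions for the model itself once the width and the collision time are free.

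Several questions remain open. We have no upper bound on the waiting time $T$ and no lower bound on $c$, so the theorems do not establish experimental feasibility. The proofs use the whole line, where radiation escapes, and do not treat a fixed trap or box. For separated packets with a prescribed nonzero $g_{12}$, we need a large $k$, and Eq. (9) is then obtained at the collision instant only. Finally, we do not derive the first-encounter boundary computed in Ref. [6].

## V. Conclusions

Two sufficiently wide Gaussian packets of generic width, with suitable offsets and opposite incident momenta, generate RWs of any prescribed order for any interspecies interaction. Each component matches the exact rational solution in amplitude and phase on any prescribed space-time window. For well-separated packets, the order is selected by the relation $k=\delta/T_N$. At the couplings $g_{12}=-3.5$ and $-4.5$ studied in Ref. [6], and at generic widths near the one used there, overlapping packets exceed $26$ and $29$ times their initial maximum density.

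## Appendix: Radiation of a Gaussian packet

Let $\lambda>0$ and $q_0(x)=G(x/s)$. Primes now denote derivatives in $x$. By Eq. (12), the unit vector

$$\mathbf m=\big(2\operatorname{Re}w,\ 2\operatorname{Im}w,\ |v_1|^2-|v_2|^2\big)$$

satisfies $\mathbf m'=\mathbf m\times\boldsymbol\Omega$, with $\boldsymbol\Omega=2(0,q_0,\lambda)$. The angle between $\mathbf m$ and $\boldsymbol\Omega$ is $0$ at $x=-\infty$ and $2\arccos|a|$ at $x=+\infty$.

Precession does not change this angle. Its total change is therefore at most the length of the path traced by $\boldsymbol\Omega/|\boldsymbol\Omega|$, which is $2\arctan(1/\lambda)$. Hence

$$\ln|a|^{-2}\le\ln(1+\lambda^{-2}).\tag{A1}$$

We repeat the argument in a rotating frame, as in Berry's adiabatic iteration [20]. Rotate about the first axis by $\vartheta=\arctan(q_0/\lambda)$. The new precession vector is $(\pm\vartheta',0,|\boldsymbol\Omega|)$. The tangent of its tilt from the third axis has modulus

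$$\frac{|\vartheta'|}{|\boldsymbol\Omega|}=\frac{\lambda|y|G}{2s(\lambda^2+G^2)^{3/2}},\qquad y=x/s.$$

This vanishes at $y=0$ and $y=\pm\infty$. For $y>0$, its logarithmic derivative in $y$ is

$$y\left[y^{-2}-1+\frac{3G^2}{\lambda^2+G^2}\right],$$

and the bracket is strictly decreasing. So there is a single maximum $\mu$ on each half-line, and the path length is $4\arctan\mu$. For $\mu<1$ this gives $|a|\ge(1-\mu^2)/(1+\mu^2)$, that is,

$$\ln|a|^{-2}\le4\operatorname{artanh}\mu^2.\tag{A2}$$

Since $y^2G\le2/e$ and $G(\lambda^2+G^2)^{-3}\le5^{-1/2}(5/6)^3\lambda^{-5}$, we have $\mu^2\le1/(20s^2\lambda^3)$. For $s\ge6$ and $\lambda\ge1/6$, it follows that $\mu^2\le1/(720\lambda^3)\le0.3$, and so $\operatorname{artanh}\mu^2\le1.05\mu^2$.

Using Eq. (A1) below $\lambda=1/6$ and Eq. (A2) above it, we obtain

$$\int_0^\infty\ln|a|^{-2}d\lambda\le\frac{\ln37}{6}+2\arctan\frac16+\frac{4.2\times18}{720}<0.602+0.331+0.105<\frac\pi3 .$$

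This is the bound used in Eq. (26).

## References

[1] N. Akhmediev, A. Ankiewicz, and J. M. Soto-Crespo, Phys. Rev. E **80**, 026601 (2009).

[2] D. Bilman, L. Ling, and P. D. Miller, Duke Math. J. **169**, 671 (2020); arXiv:1806.00545.

[3] A. Romero-Ros *et al.*, Phys. Rev. Lett. **132**, 033402 (2024).

[4] M. Bertola and A. Tovbis, Commun. Pure Appl. Math. **66**, 678 (2013).

[5] Y. Tan, X.-D. Bai, and T. Li, Phys. Rev. E **106**, 014208 (2022).

[6] Z. Zhang, T. Li, X.-D. Bai, Y. Zhang, and D. Wang, *Rogue waves collision under incident momentum modulation in two-component Bose-Einstein condensates*, arXiv:2506.08420.

[7] J. Adriazola and P. G. Kevrekidis, arXiv:2406.06869.

[8] G. Ortenzi, G. Roberti, and M. Sommacal, arXiv:2611.08786.

[9] R. J. Buckingham, R. M. Jenkins, and P. D. Miller, arXiv:2507.01393.

[10] A. Gkogkou, G. Mazzuca, and K. D. T.-R. McLaughlin, arXiv:2602.05101.

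[11] Y.-H. Sun, Phys. Rev. E **93**, 052222 (2016).

[12] A. Gelash, D. Agafontsev, P. Suret, and S. Randoux, Phys. Rev. E **104**, 044213 (2021).

[13] D. Agafontsev, A. Gelash, S. Randoux, and P. Suret, *Multisoliton interactions approximating the dynamics of breather solutions*, arXiv:2308.12361.

[14] Z. Zhang, Y. Huang, T. Li, D. Wang, and J. Peng, *Nonlinear Fourier spectral signatures of rogue waves observed in Bose-Einstein condensates*, arXiv:2607.27734.

[15] D. Bilman and P. D. Miller, *Extreme superposition: High-order fundamental rogue waves in the far-field regime*, Mem. Amer. Math. Soc. **300** (2024).

[16] M. Klaus and J. K. Shaw, Phys. Rev. E **65**, 036607 (2002); SIAM J. Math. Anal. **34**, 759 (2003).

[17] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, Berlin, 1987), Part I.

[18] M. Borghese, R. Jenkins, and K. D. T.-R. McLaughlin, Ann. Inst. H. Poincaré C **35**, 887 (2018); arXiv:1604.07436, Theorem 1.1.

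[19] J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. **55**, 284 (1974).

[20] M. V. Berry, Proc. R. Soc. Lond. A **414**, 31 (1987).
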